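\documentclass[reqno,12pt]{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand\bE{{\mathbb E}}
\newcommand\bN{{\mathbb N}}
\newcommand\bP{{\mathbb P}}
\newcommand\bR{{\mathbb R}}
\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}
\newcommand\cH{{\mathcal H}}
\newcommand\cW{{\mathcal W}}
\newcommand\fm{{\mathfrak m}}
\newcommand\Exp{{\bf Exp}}
\newcommand\rk{\operatorname{rk}}
\newcommand\Atl{\textsc{atlas}}
\newcommand\wop{\textsc{wop}}

\begin{document}

\title[Sharp rates for the infinite Atlas process]
{The infinite Atlas process:\\ Sharp rates of convergence to equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

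\begin{abstract}
In the infinite Atlas process, a unit drift acts on the lowest of infinitely many Brownian particles. We find the exact asymptotics of the total variation distance from equilibrium of the first $k$ spacings at time $t$, simultaneously for all $k$, for initial configurations ranging from nearly exponentially dense to polynomially sparse. Starting at any constant density other than the equilibrium one, each spacing relaxes at rate $t^{-1/2}$. Exactly the first $o(t^{1/3})$ spacings are then jointly in equilibrium, with an explicit Gaussian transition profile, while the first $t^{1/2-\varepsilon}$ spacings are asymptotically independent exponentials. Starting at a sample of the equilibrium law, the rate is $t^{-3/4+o(1)}$. The proofs rest on an exact formula for the logarithmic derivative of the law of the spacings at a fixed time, valid for every initial configuration.
\end{abstract}

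\subjclass[2020]{60K35, 82C22, 60J60, 60H07}
\keywords{Infinite Atlas process, rate of convergence, local equilibrium, Bismut formula, relative entropy, Stefan problem}
\maketitle

\section{Introduction}\label{sec:intro}

For $m\in\bN\cup\{\infty\}$, the \Atl$_m$ process is the solution of
\begin{equation}\label{eq:atlas}
Y_i(t)=x_i+W_i(t)+A_i(t),\qquad A_i(t):=\int_0^t{\bf 1}_{\{Y_i(s)=X_1(s)\}}\,ds,\qquad i\le m .
\end{equation}
Here the $W_i$ are independent standard Brownian motions, $X_1(t)\le X_2(t)\le\cdots$ are the positions $Y_i(t)$ in increasing order, and $0=x_1\le x_2\le\cdots$. When $m=\infty$ we assume that $\sum_ie^{-\alpha x_i^2}<\infty$ for all $\alpha>0$, so a weak solution exists and is unique in law (see \cite{Sh}). We study the spacings $Z_j:=X_{j+1}-X_j$. Pal and Pitman \cite{PP} for $a=0$, and Sarantsev and Tsai \cite{ST} for $a>0$, showed that
\[
\pi_a:=\bigotimes_{j\ge1}\Exp(2+ja)
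\]
is invariant for the spacings of \Atl$_\infty$. Under $\pi_a$ the ranked particles travel at velocity $-a/2$. Write $\pi_a^k$ for the product of the first $k$ factors, which makes sense also for $-2/k<a<0$. With $\nu_t^k$ denoting the law of $(Z_1(t),\ldots,Z_k(t))$ and $\|\mu-\nu\|:=\sup_B|\mu(B)-\nu(B)|$, the distance from equilibrium is
\[
d_k(t):=\|\nu_t^k-\pi_0^k\| .
\]

Convergence of the spacings to $\pi_0$ was proved by Sarantsev \cite{Sa} for initial laws which dominate $\pi_0$. Dembo, Jara and Olla \cite{DJO} used entropy dissipation to reach a much wider class, in which $x_n$ may grow like $n^\gamma$ for $\frac12<\gamma<2$. In particular, they settled the case of i.i.d.\ $\Exp(\lambda)$ spacings with $\lambda>2$. For time averages, Banerjee and Budhiraja \cite{BB2} relaxed these conditions and also treated $a>0$. At the macroscopic level, Cabezas, Dembo, Sarantsev and Sidoravicius \cite{CDSS} showed that, starting at $\Exp(\lambda)$ spacings, the particle density follows a Stefan problem and $X_1(t)/\sqrt t\to\kappa$, where $\kappa=\kappa(\lambda)$ is the unique solution of
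\begin{equation}\label{eq:kappa}
\lambda=2\int_0^\infty y\,e^{-\kappa y-y^2/2}\,dy\,.
\end{equation}
Note that $\kappa$ has the sign of $2-\lambda$.

Much less is known about the speed of convergence. The rates for \Atl$_m$ in \cite{IPS,BB1}, as well as the key estimate \cite[Prop.~1.3]{DJO}, deteriorate with $m$. Banerjee and Brown \cite{BBr} obtained dimension-free polynomial upper bounds for certain perturbations of the stationary initial condition. To our knowledge, the true order of $d_k(t)$ has been open even for $k=1$ and $\Exp(\lambda)$ initial spacings. So has the question of how far into the infinite system equilibrium has spread by time $t$.

Our main result answers both questions. It shows that the leading correction to equilibrium always has the same form: the law of the spacings approaches $\pi_0$ along the curve $a\mapsto\pi_a$, continued if necessary to negative $a$. We consider four classes of initial configurations, each with its own function $a_t\to0$.
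\begin{enumerate}[(i)]
\item If $x_n\sim c(\log n)^\gamma$ with $\gamma>1$, let
\[
a_t:=\sqrt{2y_t/t},\qquad y_t:=\big(t/(2c^2\gamma^2)\big)^{1/(2\gamma-1)} .
\]
\item If $x_n\sim cn^\gamma$ with $0<\gamma<1$, let
\[
a_t:=\sqrt{(\gamma^{-1}-1)\,t^{-1}\log t}\,.
\]
\item If $x_n=n/\lambda+O(n^\alpha)$ with $\alpha<1$ and $\lambda\ne2$, let
\[
a_t:=-\kappa(\lambda)/\sqrt t\,.
\]
\item If $x_n\sim cn^\gamma$ with $\gamma>1$, let
\[
a_t:=-2/n_t,\qquad n_t:=\big((1+\gamma)t/(c\gamma)\big)^{1/(1+\gamma)} .
\]
\end{enumerate}

\begin{thm}\label{thm:main}
For \Atl$_\infty$, in each of the cases {\rm(i)--(iv)},
\begin{equation}\label{eq:main}
\lim_{t\to\infty}\ \sup_{1\le k\le|a_t|^{-3/4}}\ \frac{\|\nu_t^k-\pi^k_{a_t}\|}{|a_t|\,k^{3/2}}=0\,.
\end{equation}
\end{thm}

The denominator in \eqref{eq:main} is the order of $\|\pi^k_{a_t}-\pi_0^k\|$, as long as it stays bounded. We thus get the exact asymptotics of $d_k(t)$. Let $\Phi$ be the standard normal distribution function and let $E_j$ be i.i.d.\ $\Exp(1)$ variables.

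\begin{cor}\label{cor:profile}
In each of the cases {\rm(i)--(iv)}, as $t\to\infty$,
\begin{align}
d_k(t)&\sim\frac{|a_t|}4\,\bE\Big|\sum_{j=1}^kj(E_j-1)\Big|&&\text{for any fixed }k,\label{eq:fixed}\\
d_k(t)&\sim2\Phi\Big(\frac{|a_t|\,k^{3/2}}{4\sqrt3}\Big)-1&&\text{for any }k=k(t)\to\infty.\label{eq:growing}
\end{align}
In particular, $d_{k(t)}(t)\to0$ if and only if $k(t)=o(|a_t|^{-2/3})$.
\end{cor}

For example, at constant initial density $\lambda\ne2$ we have $d_1(t)\sim|\kappa|/(2e\sqrt t)$, and the zone of equilibrium contains order $t^{1/3}$ particles. This is far fewer than the order $t^{1/2}$ particles which have felt the drift. Our second result describes the law of the spacings nearly up to the latter scale. For $\lambda>0$ and $\kappa$ of \eqref{eq:kappa}, the density profile found in \cite{CDSS} is
\begin{equation}\label{eq:u}
u(t,x):=\lambda+\frac{2\kappa}{\Phi'(\kappa)}\big(1-\Phi(x/\sqrt t)\big),\qquad x\ge\sigma_t:=\kappa\sqrt t\,.
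\end{equation}
For real $y\ge0$, define the quantile $q_y(t)$ and the density $\lambda_y(t)$ there by
\begin{equation}\label{eq:quantile}
\int_{\sigma_t}^{q_y(t)}u(t,x)\,dx=y,\qquad\lambda_y(t):=u(t,q_y(t)) .
\end{equation}

\begin{thm}\label{thm:local}
For any $\lambda>0$ and $\varepsilon\in(0,\frac14)$ there is $C<\infty$ with the following property. If $t\ge1$, $t^{1/4}\le\Delta\le t^{1/2-\varepsilon}$ and
\begin{equation}\label{eq:disc}
|x_n-n/\lambda|\le\Delta\,(1+n/\sqrt t)\qquad\forall n\ge1,
\end{equation}
then for \Atl$_\infty$ and all $k\ge1$,
\begin{equation}\label{eq:local}
\Big\|\nu_t^k-\bigotimes_{j=1}^k\Exp(\lambda_j(t))\Big\|\le C\,t^{\varepsilon}\,k^{3/2}\,\frac\Delta t\,.
\end{equation}
\end{thm}

\begin{cor}\label{cor:poisson}
Draw the initial spacings of \Atl$_\infty$ as i.i.d.\ $\Exp(\lambda)$ variables.
\begin{enumerate}[{\rm(a)}]
\item The left side of \eqref{eq:local} tends to zero for $k\le t^{1/2-\varepsilon}$. If $\lambda\ne2$, then \eqref{eq:main}--\eqref{eq:growing} hold with $a_t=-\kappa/\sqrt t$. This applies to the law averaged over the initial configuration, and also to the law given almost any initial configuration.
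\item Let $\lambda=2$, with $d_k(t)$ computed given the initial configuration. Then, uniformly over $1\le k\le\sqrt t$,
\[
\bE[d_k(t)^2]^{1/2}=k^{3/2}\,t^{-3/4+o(1)}\,.
\]
\end{enumerate}
\end{cor}

\begin{rem}
Part {\rm(b)} shows that for $\Delta=t^{1/4+o(1)}$ the exponents in \eqref{eq:local} cannot be improved. We do not know whether the factor $t^\varepsilon$ can be removed, nor whether $x_n\sim n/\lambda$ suffices in case {\rm(iii)}.
\end{rem}

Behind these results is an exact formula. It expresses the logarithmic derivative, or \emph{score}, of $\nu_t^k$ through the past of the particles that are lowest at time $t$. Let $\iota_j$ be the name of the particle of rank $j$ at time $t$, so $X_j(t)=Y_{\iota_j}(t)$.

\begin{prop}\label{prop:score}
Consider \Atl$_m$ with $k<m<\infty$ and any initial configuration. Fix $0\le s<t$ and set
\begin{equation}\label{eq:xi}
\xi_i:=-\frac{W_i(t)-W_i(s)+2\big(A_i(t)-A_i(s)\big)}{t-s}\,.
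\end{equation}
Then $\nu_t^k$ has a density $g\in W^{1,1}((0,\infty)^k)$, and for $j\le k$ and $\nu_t^k$-a.e.\ ${\bf z}$,
\begin{equation}\label{eq:score}
-\partial_{z_j}\log g({\bf z})=2+\bE\big[\xi_{\iota_1}+\cdots+\xi_{\iota_j}\,\big|\,(Z_1(t),\ldots,Z_k(t))={\bf z}\big].
\end{equation}
Moreover, for any $a\ge-1/k$,
\begin{equation}\label{eq:tv-xi}
\|\nu_t^k-\pi_a^k\|^2\le k^2\sum_{j=1}^k\bE\big[(\xi_{\iota_j}-a)^2\big].
\end{equation}
\end{prop}

Taking $a=0$ gives a rate for every initial configuration, uniformly in the number of particles.

\begin{cor}\label{cor:universal}
There is a universal $C<\infty$ such that for \Atl$_m$, $k<m\le\infty$, any initial configuration and any $t>0$,
\begin{equation}\label{eq:universal}
d_k(t)\le Ck^{3/2}\bigg[\inf_{n\le m}\Big\{\frac1n+\frac{x_n}t\Big\}+\sqrt{\frac{1+\log\Theta(t)}t}\,\bigg],\qquad\Theta(t):=\sum_{i\le m}e^{-x_i^2/(32t)} .
\end{equation}
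\end{cor}

This bound has the optimal order $k^{3/2}|a_t|$ in cases (i), (ii) and (iv), and is off by a factor $\sqrt{\log t}$ in case (iii). For $m=\infty$ it tends to zero whenever $x_n/\log n\to\infty$, so in particular it provides a rate throughout the setting of \cite[Thm.~1.1]{DJO}.

\begin{rem}
The idea of controlling the first spacings by a Fisher information is taken from \cite{DJO}. The identity \eqref{eq:score} is a time-reversed formula of Bismut type \cite{EL}, which in the absence of drift is Tweedie's formula \cite{Ef}. For reflected diffusions, derivatives of the flow have been represented by random walks in \cite{DZ,An}, and this is the tool used in \cite{BBr}. Here the role of that walk is played by a named particle. Case {\rm(i)} follows the large deviations picture of \cite{RA} for independent particles. The proof of Theorem \ref{thm:local} builds on Yau's relative entropy method \cite{Ya}, at a precision comparable to that of \cite{JM}.
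\end{rem}

Proposition \ref{prop:score} and Corollary \ref{cor:universal} are proved in Section \ref{sec:score}. In cases (i), (ii) and (iv) the variables $\xi_{\iota_j}$ concentrate around $a_t$, as we show in Section \ref{sec:ancestry}. At constant density their Brownian part is as large as $a_t$, and the conditional expectation in \eqref{eq:score} has to be evaluated. This is done in Section \ref{sec:local}, which proves Theorem \ref{thm:local}. Section \ref{sec:cor} deduces case (iii) and the remaining corollaries.

\section{The score of finite systems: Proposition \ref{prop:score} and Corollary \ref{cor:universal}}\label{sec:score}

For later use we allow the rightmost particle to have a drift $-\vartheta\le0$. That is, for $2\le m<\infty$ we consider on $\bR^m$ the equation
\begin{equation}\label{eq:sde}
dY=b(Y)\,dt+dW,\qquad b:=\nabla V,\qquad V(y):=\min_iy_i-\vartheta\max_iy_i .
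\end{equation}
The case $\vartheta=0$ is \Atl$_m$. The function $V$ is concave, Lipschitz and symmetric (invariant under permutations of the coordinates). The diffusion is reversible for the measure $\fm(dy):=e^{2V(y)}dy$, and $P_t$ denotes its semigroup. We keep the notation $X_j,Z_j,\iota_j,\nu_t^k$, and write $\rk_t(i)$ for the rank of particle $i$ at time $t$. In all processes below, the set of times at which two particles coincide has zero Lebesgue measure, so the value of $b$ at ties is irrelevant.

\begin{lem}\label{lem:contract}
Suppose $Y$ solves \eqref{eq:sde} and $dY'=(b(Y')+\beta)\,dt+dW$, for the same $W$ and an adapted, locally integrable $\beta$. Then for $s\le t$,
\[
|Y(t)-Y'(t)|_\infty\le|Y(s)-Y'(s)|_\infty+\int_s^t|\beta(r)|_\infty\,dr .
\]
\end{lem}

\begin{proof}
At a time without ties, let $i$ maximize $Y_i-Y_i'$, so that $Y_l'-Y_i'\ge Y_l-Y_i$ for all $l$. If $i$ is leftmost in $Y$, it is then leftmost in $Y'$. If it is rightmost in $Y'$, it is rightmost in $Y$. Hence $b_i(Y)\le b_i(Y')$, and the absolutely continuous function $\max_i(Y_i-Y_i')$ has derivative at most $|\beta|_\infty$ almost everywhere. The same applies to $\max_i(Y'_i-Y_i)$.
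\end{proof}

In particular, \eqref{eq:sde} has a pathwise unique strong solution, which is continuous in its starting point. Although $b$ is discontinuous, the semigroup commutes with differentiation when applied to symmetric functions.

\begin{lem}\label{lem:commute}
For symmetric $F\in C_c^\infty(\bR^m)$, $t>0$ and $i\le m$,
\begin{equation}\label{eq:commute}
\partial_iP_tF(y)=P_t\partial_iF(y)=t^{-1}\,\bE_y\big[F(Y(t))\,W_i(t)\big].
\end{equation}
\end{lem}

\begin{proof}
Let $G_r$ be the heat semigroup and $B:=b\cdot\nabla$. On bounded time intervals, $G_r$ maps the Sobolev space $H^l$ to $H^{l+1}$ with norm at most $Cr^{-1/2}$, and $B$ is bounded from $H^1$ to $L^2$. As for any bounded drift, $P_t$ is thus given on $H^1$ by the convergent series
\begin{equation}\label{eq:dyson}
P_t=\sum_{n\ge0}\ \int_{0<r_1<\cdots<r_n<t}G_{t-r_n}BG_{r_n-r_{n-1}}\cdots BG_{r_1}\,dr_1\cdots dr_n .
\end{equation}
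If $f\in C_c^\infty$ is symmetric and $y^\uparrow$ is the increasing rearrangement of $y$, then
\[
Bf(y)=(\partial_1f-\vartheta\,\partial_mf)(y^\uparrow).
\]
So $Bf$ is symmetric and Lipschitz. Since $b$ is locally constant off a null set, it follows that $\partial_iBf=B\partial_if$ in the sense of distributions. By density, $B$ maps symmetric $H^2$ functions boundedly to symmetric $H^1$ functions, and the same relation holds for them. Applied to $F$, the series \eqref{eq:dyson} therefore converges in $H^2$, and $\partial_i$ passes through each of its factors. This is the first identity.

By the It\^o--Krylov formula, $F(Y(t))=P_tF(y)+\int_0^t\nabla P_{t-r}F(Y(r))\cdot dW(r)$. Consequently,
\[
\bE_y[F(Y(t))W_i(t)]=\int_0^tP_r\partial_iP_{t-r}F(y)\,dr=t\,P_t\partial_iF(y).\qedhere
\]
\end{proof}

Assigning the names by a uniformly random permutation does not affect the ranked particles, so we may take $Y(0)$ exchangeable. For general $\vartheta$ we extend \eqref{eq:xi} to the vector
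\[
\xi(s,t):=\frac1{t-s}\Big(Y(s)-Y(t)-\int_s^tb(Y)\,dr\Big)=-\frac1{t-s}\Big(W(t)-W(s)+2\int_s^tb(Y)\,dr\Big).
\]
Let $\cF_s$ be the $\sigma$-algebra of the past at time $s$, and let $\cG_s:=\sigma(Y(r):r\ge s)$. A \emph{reverse martingale} is a martingale for $(\cG_s)$ as $s$ decreases.

\begin{lem}\label{lem:score}
Suppose $Y(0)$ is exchangeable. For $t>0$ the density $p_t$ of $Y(t)$ is in $W^{1,1}(\bR^m)$, and $U(t):=(\nabla\log p_t-2b)(Y(t))$ satisfies
\begin{equation}\label{eq:U}
U(t)=\bE[\xi(s,t)\,|\,\cG_t],\qquad0\le s<t .
\end{equation}
Further, $U$ is a reverse martingale, and $Y(s)-Y(t)-\int_s^t(b(Y(r))+U(r))\,dr$ is a standard Brownian motion in the time $t-s$, for the same filtration.
\end{lem}

\begin{proof}
First let $Y(0)$ have law $F\fm$, with $F$ as in Lemma \ref{lem:commute}. For $\varphi\in C_c^\infty(\bR^m)$, reversibility and \eqref{eq:commute} give
\[
\bE\big[(\partial_i\varphi+2b_i\varphi)(Y(t))\big]=-\int\varphi\,\partial_iP_tF\,d\fm=-\frac1t\int\bE_y\big[\varphi(Y(0))F(Y(t))W_i(t)\big]\,\fm(dy).
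\]
Reversing the path on $[0,t]$ preserves the measure $\int\bP_y\,\fm(dy)$ and turns $W(t)=Y(t)-Y(0)-\int_0^tb(Y)\,dr$ into $t\,\xi(0,t)$. Hence
\begin{equation}\label{eq:ibp}
\bE\big[(\partial_i\varphi+2b_i\varphi)(Y(t))\big]=-\bE\big[\varphi(Y(t))\,\xi_i(0,t)\big].
\end{equation}
By Lemma \ref{lem:contract}, both sides are integrals of bounded continuous functions of the starting point. So \eqref{eq:ibp} extends to any exchangeable initial law, and then, restarting at time $s$, to $\xi(s,t)$. This says that $p_t\in W^{1,1}$ and $U(t)=\bE[\xi(s,t)|Y(t)]$, which is \eqref{eq:U} by the Markov property.

For $0<s<t$ we have $t\,\xi(0,t)=s\,\xi(0,s)+(t-s)\xi(s,t)$. Conditioning on $\cG_t$ gives $\bE[U(s)|\cG_t]=U(t)$. Combined with \eqref{eq:U}, this shows that the last process in the statement is a continuous reverse martingale. It has the quadratic covariation of $Y$, so L\'evy's characterization applies.
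\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:score}]
We allow any $\vartheta\ge0$. The ranked vector $X(t)$ has density $m!\,p_t$ on $\{y_1<\cdots<y_m\}$. In the coordinates $(z_1,\ldots,z_k,y_{k+1},\ldots,y_m)$ we have $\partial_{z_j}=-\sum_{l\le j}\partial_{y_l}$. Integrating out $y_{k+1},\ldots,y_m$ gives
\begin{equation}\label{eq:gU}
-\partial_{z_j}\log g=2+\bE\big[U_{\iota_1}(t)+\cdots+U_{\iota_j}(t)\,\big|\,Z_1(t),\ldots,Z_k(t)\big].
\end{equation}
Since the $\iota_j$ are functions of $Y(t)$, \eqref{eq:score} follows from \eqref{eq:U}.

Next let $\mu=\bigotimes_{j\le k}\Exp(\lambda_j)$ and $f=d\nu_t^k/d\mu$. By the Cauchy--Schwarz inequality, $\|\nu_t^k-\mu\|^2\le1-(\int\sqrt f\,d\mu)^2=\operatorname{Var}_\mu(\sqrt f)$. The law $\Exp(\lambda)$ satisfies the Poincar\'e inequality with constant $4/\lambda^2$, so by tensorization,
\begin{equation}\label{eq:poincare}
\|\nu_t^k-\mu\|^2\le\sum_{j=1}^k\lambda_j^{-2}\int(\partial_{z_j}\log g+\lambda_j)^2\,g\,d{\bf z}.
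\end{equation}
Setting $\lambda_0:=2$ and inserting \eqref{eq:gU}, we arrive at
\begin{equation}\label{eq:tv-U}
\Big\|\nu_t^k-\bigotimes_{j=1}^k\Exp(\lambda_j)\Big\|^2\le\frac{k^2}{\min_j\lambda_j^2}\sum_{j=1}^k\bE\big[(U_{\iota_j}(t)-\lambda_j+\lambda_{j-1})^2\big].
\end{equation}
For $\lambda_j=2+ja\ge1$ this yields \eqref{eq:tv-xi}, by \eqref{eq:U} and Jensen's inequality.
\end{proof}

We record a few pathwise bounds for \Atl$_m$ on $[0,t]$. Let
\[
W_i^*:=\sup_{s\le t}|W_i(s)|,\qquad S(s):=\sup_{r\le s}X_1(r),
\]
and recall that $\bP(W_i^*>r)\le4e^{-r^2/(2t)}$. For all $r\le s$ we have $A_i(s)\ge X_1(r)-x_i-W_i(r)$, with equality at the last time $r\le s$ at which $i$ is leftmost, if there is one. Therefore, for $s\le t$,
\begin{equation}\label{eq:push}
\big|A_i(s)-(S(s)-x_i)_+\big|\le W_i^*,\qquad Y_i(s)\le\max\{x_i,S(s)\}+2W_i^* .
\end{equation}
Since $\sum_iA_i(t)=t$, it follows, similarly to \cite[Lemma 3.1]{DJO}, that
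\begin{equation}\label{eq:S}
S(t)\le x_n+t/n+\max_{i\le n}W_i^*,\qquad n\le m .
\end{equation}
We call a function of $t$ \emph{negligible} if it is $O(t^{-D})$ for every $D$. An event holds \emph{with overwhelming probability} (\wop) if its complement has negligible probability. The next lemma is a version of the coupling in \cite[Sec.~3]{DJO}.

\begin{lem}\label{lem:trunc}
Drive \Atl$_\infty$ and \Atl$_m$ by the same Brownian motions, and let $X_j^m$ be the ranked particles of the latter. For $k<m$, the $k+1$ leftmost particles of the two systems coincide during $[0,t]$ on the event
\begin{equation}\label{eq:trunc}
\sup_{s\le t}X^m_{k+1}(s)<\inf_{i>m}\,(x_i-W_i^*).
\end{equation}
For fixed $k$ and $t$, its probability tends to one as $m\to\infty$. Also, \eqref{eq:trunc} holds \wop\ if $k\le\sqrt t$, $x_{\lceil\sqrt t\rceil+1}\le C\sqrt t$, $x_{m+1}\ge C^{-1}\sqrt t\log^2t$, and $\sum_{i>m}e^{-x_i^2/(8t)}$ is negligible.
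\end{lem}

\begin{proof}
By pathwise uniqueness, the first $m$ particles of the two systems agree until a particle $i>m$ becomes leftmost. As $Y_i\ge x_i-W_i^*$, on \eqref{eq:trunc} no such particle reaches the lowest $k+1$ ranks by time $t$. The second claim holds since the left side of \eqref{eq:trunc} is at most $t+\max_{i\le k+1}(x_i+W_i^*)$, while its right side tends to infinity a.s. Under the last set of conditions, \wop\ the left side is $O(\sqrt t\log t)$, by \eqref{eq:push} and \eqref{eq:S} with $n=\lceil\sqrt t\rceil$, and the right side is at least $x_{m+1}/2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:universal}]
By Lemma \ref{lem:trunc} we may take $m<\infty$. We may also fix $n\ge k$, as otherwise $k^{3/2}/n\ge1$. Let
\[
M:=\max_i\,(W_i^*-x_i/4),\qquad\Gamma:=M+x_n+t/n .
\]
By \eqref{eq:S} and \eqref{eq:push}, $S(t)\le2\Gamma$ and $X_k(t)\le4\Gamma$. If $\rk_t(i)\le k$, then $x_i-W_i^*\le4\Gamma$. This gives in turn $x_i\le7\Gamma$, $W_i^*\le3\Gamma$ and $A_i(t)\le5\Gamma$. Thus, taking $s=0$ in \eqref{eq:xi}, and by a union bound,
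\begin{equation}\label{eq:xi-bound}
\max_{j\le k}|\xi_{\iota_j}|\le13\,\Gamma/t,\qquad\bP(M>r)\le4\,\Theta(t)\,e^{-r^2/(2t)} .
\end{equation}
In particular $\bE[M^4]^{1/4}\le C\sqrt{t(1+\log\Theta(t))}$, and \eqref{eq:tv-xi} with $a=0$ gives \eqref{eq:universal}.
\end{proof}

\section{Ancestry of the leftmost particles: Theorem \ref{thm:main}, cases (i), (ii), (iv)}\label{sec:ancestry}

We first bound the chance that a given particle ends up among the lowest $k$.

\begin{lem}\label{lem:rank}
For \eqref{eq:sde}, any $s<t$, $i,k,n\le m$ and $q>1$,
\begin{align}
\bP(\rk_t(i)\le k\,|\,\cF_s)&\le k/\rk_s(i),\label{eq:rank1}\\
\bP(\rk_t(i)\le k\,|\,\cF_s)&\le\Big(\frac kn\Big)^{1/q}\exp\Big(\frac{(X_n(s)-X_1(s))^2}{(q-1)(t-s)}\Big).\label{eq:rank2}
\end{align}
\end{lem}

\begin{proof}
Let $p_j$ be this conditional probability for the particle of rank $j$ at time $s$, so $\sum_jp_j=k$. Two particles keep their order until they meet, and are exchangeable afterwards. Hence $p_1\ge p_2\ge\cdots$, which gives \eqref{eq:rank1}.

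Wang's Harnack inequality \cite{Wa} states that for smooth concave $V$ and bounded $F\ge0$,
\[
(P_TF(y))^q\le P_T(F^q)(y')\exp\Big(\frac{q\,|y-y'|^2}{2(q-1)T}\Big).
\]
It extends to our $V$ by mollification, since by Girsanov's formula the laws then converge in total variation. Take $T=t-s$ and $y=Y(s)$, and obtain $y'$ by exchanging the particles of ranks $1$ and $n$. Let $F$ indicate that the particle which is leftmost in $y$ has rank at most $k$. Then $P_TF(y)=p_1$ and $P_T(F^q)(y')=p_n\le k/n$, which gives \eqref{eq:rank2}.
\end{proof}

Throughout this section $k\le|a_t|^{-3/4}$, which is less than $\sqrt t$ for large $t$, and all estimates are uniform in such $k$. In view of \eqref{eq:tv-xi} and Lemma \ref{lem:trunc}, it suffices to make
\begin{equation}\label{eq:goal}
\limsup_{t\to\infty}\ \sup_k\ \frac1k\sum_{j=1}^k\bE\big[(\xi_{\iota_j}/a_t-1)^2\big]
\end{equation}
arbitrarily small for \Atl$_m$, by a suitable choice of $m=m(t)$ and of $s=s(t)$ in \eqref{eq:xi}.

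In cases (i) and (ii) we take $s=0$. There $\log\Theta(t)$ is $O(y_t)$ and $O(\log t)$ respectively, so by \eqref{eq:xi-bound} with $n=\lceil\sqrt t\rceil$, the variables $\xi_{\iota_j}/a_t$ are bounded in $L^4$. It is then enough to show that
\begin{equation}\label{eq:goal2}
\frac1k\sum_{j=1}^k\bP\big(|\xi_{\iota_j}/a_t-1|>\epsilon\big)\to0\qquad\forall\epsilon>0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}, case {\rm(i)}]
Take $m\ge e^{y_t}$ so large that \eqref{eq:trunc} holds \wop. Let $w:=ta_t=\sqrt{2ty_t}$, noting that $cy_t^\gamma=w/(2\gamma)$, and set $v_i:=(\log i)/y_t$. Fix a small $\delta>0$. For large $t$, our hypothesis and a union bound show that \wop, for all $i$,
\begin{equation}\label{eq:three}
\frac{x_i}w\ge(1-\delta)\frac{v_i^\gamma}{2\gamma}-\delta,\qquad\frac{W_i(t)}w\ge-(1+\delta)\sqrt{v_i}-\delta,\qquad\frac{A_i(t)}w\ge0 .
\end{equation}
On the other hand, \wop\ at least $e^{\delta y_t}$ of the indices $i\le e^{y_t}$ have $W_i(t)\le-(1-\delta)w$, and at most $t/(\delta w)$ indices have $A_i(t)\ge\delta w$. Therefore, \wop,
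\[
X_k(t)/w\le\tfrac1{2\gamma}-1+3\delta .
\]
For $i=\iota_j$ with $j\le k$, this bounds from above the sum of the three left sides in \eqref{eq:three}. The function $v^\gamma/(2\gamma)-\sqrt v$ has its unique minimum $\frac1{2\gamma}-1$ at $v=1$. So for such $i$, the quantities $|v_i-1|$, $|W_i(t)/w+1|$ and $A_i(t)/w$ are bounded by a constant that vanishes as $\delta\to0$. This proves \eqref{eq:goal2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, case {\rm(ii)}]
Let $\theta:=1/\gamma>1$, $r_t:=ta_t=\sqrt{(\theta-1)t\log t}$ and $n:=\lceil\sqrt t\rceil$. Let $m=t^{\theta/2+o(1)}$ be the number of $x_i\le\sqrt t\log^2t$, for which Lemma \ref{lem:trunc} applies. We claim that for any fixed $\delta\in(0,1)$ and any $\tau=\tau(t)\in[t/2,t]$, \wop
\begin{equation}\label{eq:front}
-(1+\delta)r_\tau\le X_1(\tau)\le X_n(\tau)\le-(1-\delta)r_\tau .
\end{equation}
Indeed, the number of $i$ with $x_i\le\sqrt t$ and $x_i+W_i(\tau)\le-(1-\delta/2)r_\tau$ is a sum of independent indicators, of mean at least $t^{1/2+\delta'}$ for some $\delta'\in(0,\frac14)$. Only $o(\sqrt t)$ particles have $A_i(\tau)\ge\delta r_\tau/2$, and the upper bound follows.

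For the lower bound let $y:=-(1+\delta/2)r_\tau$. Decreasing $\delta'$ if needed, \wop\ at most $\ell:=t^{1/2-\delta'}$ of the $m$ Brownian motions $W_i$ reach $y$ by time $\tau$. The same then applies to the particles $Y_i\ge W_i$. Let $\psi(z):=e^{z/\ell}-1-z/\ell$ for $z\ge0$, with $\psi:=0$ otherwise, and put $z:=(y-X_1)_+$. As long as at most $\ell$ particles have reached $y$, the drift of $\sum_i\psi(y-Y_i)$ is at most
\[
-\frac{e^{z/\ell}-1}\ell+\frac\ell2\cdot\frac{e^{z/\ell}}{\ell^2}\le\frac1\ell\,.
\]
By optional stopping and Markov's inequality, the lower bound in \eqref{eq:front} fails with probability at most $t/\psi(\delta r_\tau/2)$ plus a negligible term. This proves the claim.

Now fix $\delta$, and then $\tau:=(1-\eta)t$, with $\eta>0$ so small that with probability tending to one,
\begin{equation}\label{eq:last}
\max_{i\le m}|W_i(t)-W_i(\tau)|\le\delta r_t .
\end{equation}
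The $\cF_\tau$-measurable set $J:=\{i\le m:W_i(\tau)<-(1+\delta)r_t\}$ has $\bE|J|\le t^{1/2-\delta(\theta-1)}$ for large $t$. Apply \eqref{eq:rank2} at time $\tau$, choosing first $q$ close to $1$, and then using \eqref{eq:front} with a sufficiently small constant in place of $\delta$. We find that \wop
\[
\max_i\bP(\rk_t(i)\le k\,|\,\cF_\tau)\le k\,t^{-1/2+\delta(\theta-1)/2} .
\]
Consequently $\sum_{j\le k}\bP(\iota_j\in J)=o(k)$.

Finally, suppose that $i=\iota_j\notin J$ for some $j\le k$, that \eqref{eq:last} holds, and that \eqref{eq:front} holds at time $t$. Then
\[
-(1+2\delta)r_t\le W_i(t)\le x_i+W_i(t)+A_i(t)\le-(1-\delta)r_t .
\]
Hence $A_i(t)\le3\delta r_t$ and $|t\xi_i-r_t|\le8\delta r_t$. As $\delta$ is arbitrary, \eqref{eq:goal2} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, case {\rm(iv)}]
Let $m:=\lceil2n_t\rceil$ and $\zeta_t:=cn_t^\gamma$, so $d\zeta_t/dt=1/n_t$. Fix a small $\delta>0$ and take $s:=(1-\delta)t$. Since the moments of $\max_i|\xi_i|/|a_t|$ grow at most polynomially in $t$, we may work on the event $\max_{i\le m}W_i^*\le\sqrt t\log t$, which holds \wop. Note that $\sqrt t\log t=o(\zeta_t)$, because $\gamma>1$.

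Summing the first bound of \eqref{eq:push} over $i$ gives, for $\tau\in\{s,t\}$,
\[
\sum_{i\le m}(S(\tau)-x_i)_+=\tau+o(t).
\]
For $n\le m$ of order $n_t$ we have $\sum_{i\le m}(cn^\gamma-x_i)_+\sim c\gamma n^{1+\gamma}/(1+\gamma)$. By monotonicity, $S(\tau)=\zeta_\tau+o(\zeta_t)$. As $k=o(n_t)$, the second bound of \eqref{eq:push} shows that $X_{k+1}\le\zeta_t+o(\zeta_t)$ throughout $[0,t]$. Thus \eqref{eq:trunc} holds \wop, and $\iota_j\le(1+\delta)n_t$ for $j\le k$.

Using \eqref{eq:push} once more, for every $i$,
\[
0\le A_i(t)-A_i(s)\le\zeta_t-\zeta_s+o(\zeta_t)=(1+O(\delta)+o(1))\,\delta t/n_t .
\]
If $i\le(1-\delta)n_t$, then $x_i\le S(s)$, and the second inequality is an equality. So $\xi_i/a_t$ is bounded, uniformly in $i$ and $\delta$ once $t$ is large, and it equals $1+O(\delta)+o(1)$ for $i\le(1-\delta)n_t$. By \eqref{eq:rank1} at time zero, the remaining indices satisfy
\[
\sum_{j\le k}\bP\big(|\iota_j-n_t|\le\delta n_t\big)\le\sum_{|i-n_t|\le\delta n_t}\frac ki=O(\delta k).
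\]
Hence \eqref{eq:goal} is $O(\delta)$.
\end{proof}

\section{Local equilibrium at constant density: Proof of Theorem \ref{thm:local}}\label{sec:local}

We compare the score $U_i$ with the logarithmic derivative of $u$ at $Y_i$. Lemma \ref{lem:rigid} locates the particles, and Lemma \ref{lem:entropy} deduces that the total squared error is small at some time $s\le3t/4$. The martingale property of $U$ carries this error to time $t$, and by Lemma \ref{lem:rank} only a fraction of about $k/\sqrt t$ of it lands on the lowest $k$ particles.

We may assume that $t$ is large and $k\le\sqrt t$, since otherwise \eqref{eq:local} is trivial. All estimates are uniform in $k$, $\Delta$ and the configurations allowed by \eqref{eq:disc}. We write $R\prec r$, or $R=O_\prec(r)$, if for each $\epsilon>0$ we have $|R|\le t^\epsilon r$ \wop. The variables to which we apply this have moments of at most polynomial growth in $t$ (for $U$, by \eqref{eq:U}), so such bounds pass to expectations.

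In this section $Y$ is the solution of \eqref{eq:sde} started at $x_1,\ldots,x_m$, with
\[
m:=\lceil\sqrt t\log^2t\rceil,\qquad\vartheta:=\lambda/2 .
\]
The drift on the rightmost particle replaces the pressure of the particles that were removed.

Extend \eqref{eq:u} to all $x\in\bR$. An integration by parts shows that \eqref{eq:kappa} is equivalent to $u(s,\sigma_s)=2$. The function $u$ solves $\partial_su=\frac12\partial_x^2u$ and is monotone in $x$. Its limits are $\lambda$ and $2+2\kappa\Phi(\kappa)/\Phi'(\kappa)$, the latter being positive by Mills' inequality. So $u$ is bounded away from zero and infinity. Let
\[
h:=\partial_x\log u,\qquad Q(s,x):=\int_{\sigma_s}^xu(s,z)\,dz .
\]
With primes on $h$ denoting $x$-derivatives, direct computation gives
\begin{gather}
\partial_sh=\tfrac12h''+hh',\qquad|h|\le Cs^{-1/2},\quad|h'|\le Cs^{-1},\quad|h''|\le Cs^{-3/2},\label{eq:burgers}\\
h(s,\sigma_s)=-\kappa/\sqrt s=-2\dot\sigma_s,\qquad h'(s,\sigma_s)=0,\qquad\partial_sQ=\tfrac12\partial_xu .\label{eq:boundary}
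\end{gather}
Further, $u-\lambda$, $h$, $h'$ and $Q-\lambda x$ have Gaussian decay as $x/\sqrt s\to+\infty$, so they are negligible for $x\ge m/(2\lambda)$ and $s\le t$. In \eqref{eq:quantile}, $\lambda_y(s)-\lambda$ is a smooth function of $y/\sqrt s$, which decays at a Gaussian rate together with its derivatives. With primes on $\lambda_y$ denoting $y$-derivatives,
\begin{equation}\label{eq:lagrange}
\lambda_0=2,\quad\partial_yq_y=\frac1{\lambda_y},\quad\lambda_y'=h(s,q_y),\quad\partial_sq_y=-\frac{\lambda_y'}2,\quad\frac{\partial_s\lambda_y}{\lambda_y^2}=\frac{\lambda_y''}2,\quad q_y(0)=\frac y\lambda\,.
\end{equation}

\begin{lem}\label{lem:rigid}
$\displaystyle\sup_{s\le t}\,\max_{j\le m}|X_j(s)-q_j(s)|\prec\Delta$.
\end{lem}

\begin{proof}
We construct a small perturbation $Y'$ of \eqref{eq:sde} whose spacings at each time $s\in[1,t]$ have exactly the law $\bigotimes_{j<m}\Exp(\lambda_j(s))$. Denote by $z_j(y)$ the spacings of $y\in\bR^m$. Let $\varrho_s(y)$ be proportional to $\exp(-\sum_{j<m}\lambda_j(s)z_j(y))$, normalized as a probability density on the hyperplane $\{\sum_iy_i=0\}$. Let $v$ be the vector field that gives the particle of rank $j$ the velocity
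\[
\sum_{l=j}^{m-1}\frac{\partial_s\lambda_l}{\lambda_l}\,z_l=\frac12\sum_{l=j}^{m-1}\lambda_l''\,\lambda_lz_l .
\]
This field is Lipschitz, and its flow preserves each $\lambda_j(s)z_j$. Modulo common translations of the particles, it therefore transports $\varrho_s$. In other words, on the hyperplane and in the weak sense,
\[
\partial_s\varrho=-\operatorname{div}(v\varrho)=\tfrac12\operatorname{div}\nabla\varrho-\operatorname{div}\big((v+\tfrac12\nabla\log\varrho)\varrho\big),
\]
with $v$ projected onto the hyperplane. The superposition principle \cite[Thm.~2.5]{Tr} states that a weakly continuous probability solution of a Fokker--Planck equation, whose coefficients are integrable with respect to it, gives the marginals of a solution of the corresponding martingale problem. Adding back the center of mass, we get a weak solution on $[1,t]$ of
\[
dY'=(v+\tfrac12\nabla\log\varrho_s)(Y')\,ds+dW
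\]
whose spacings $Z'_j(s)$ have the required law.

Write this drift as $b(Y')+\beta$. Since $\lambda_0=2$ and $\lambda_m-\lambda$ is negligible, the component of $\beta$ at rank $j$ equals, up to a negligible error,
\[
\frac12\sum_{l=j}^{m-1}\lambda_l''\,(\lambda_lZ_l'-1)+\frac12\Big(\sum_{l=j}^{m-1}\lambda_l''+\lambda_j-\lambda_{j-1}\Big).
\]
Comparing the sum with an integral shows that the second term is $O(1/s)$. The first is a sum of independent centered variables, with $\sum_l(\lambda_l'')^2\le Cs^{-3/2}$. By the inequalities of Doob and Marcinkiewicz--Zygmund, the $L^p$ norm of $|\beta(s)|_\infty$ is at most $C_ps^{-3/4}$, for every $p<\infty$. Hence $\int_1^t|\beta|_\infty\,ds\prec t^{1/4}$.

Only the law of the ranked process matters, so from time $1$ we may run $Y$ with the same noise as $Y'$, naming the particles of both in increasing order at that time. Translate $Y'$ so that its lowest particle is then at zero. As $\sqrt m\prec t^{1/4}\le\Delta$, both $Y_j(1)$ and $Y_j'(1)$ are $j/\lambda+O_\prec(\Delta)$. Lemma \ref{lem:contract} gives $|Y(s)-Y'(s)|_\infty\prec\Delta$, and ranking does not increase this distance. Further, $\sum_{l<j}Z_l'(s)=q_j(s)-q_1(s)+O_\prec(\sqrt m)$. For each $s\in[1,t]$, the differences $X_j(s)-q_j(s)$, $j\le m$, are thus within $O_\prec(\Delta)$ of one another.

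Their average is also $O_\prec(\Delta)$. Indeed, the total drift in \eqref{eq:sde} is $1-\lambda/2$, so
\[
\frac1m\sum_jX_j(s)=\frac m{2\lambda}+\Big(1-\frac\lambda2\Big)\frac sm+O_\prec(\Delta).
\]
The same formula holds for $\frac1m\sum_jq_j(s)$, because $\partial_s\int_0^mq_y\,dy=1-\lambda_m/2$ by \eqref{eq:lagrange}. We conclude by a union bound over integer $s$, since in unit time $X_j$ and $q_j$ move by $O_\prec(1)$.
\end{proof}

\begin{lem}\label{lem:reduce}
The law $\nu_t^k$ for $Y$ is at negligible distance from the one for \Atl$_\infty$. Moreover, the time spent as leftmost during $[0,t]$ by any particle of $Y$ is $O_\prec(\sqrt t)$.
\end{lem}

\begin{proof}
Let $L:=m/\lambda$ and $m':=\lfloor m/3\rfloor$. Lemma \ref{lem:trunc} allows us to replace \Atl$_\infty$ by \Atl$_{m'}$. Drive the latter by the same noise as $Y$, and suppose that $\max_{i\le m}W_i^*\le\sqrt t\log t$ and $\inf_{s\le t}X_m(s)\ge3L/4$. By Lemma \ref{lem:rigid} this holds \wop.

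By \eqref{eq:push} and \eqref{eq:S}, all particles of \Atl$_{m'}$ stay below $L/2$, its lowest $k+1$ stay below $C\sqrt t\log t=o(L)$, and each of its $A_i(t)$ is at most $C\sqrt t\log t$. A particle of $Y$ has negative drift only while rightmost, so for $i>m'$,
\[
\inf_{s\le t}Y_i(s)\ge\min\{x_i,3L/4\}-2W_i^*\ge L/4 .
\]
The first $m'$ particles of $Y$ follow \Atl$_{m'}$ until one of them becomes rightmost or another particle becomes leftmost. By the preceding bounds neither happens by time $t$, and both claims follow.
\end{proof}

From now on the names are assigned uniformly at random, so that Lemma \ref{lem:score} applies. Set
\[
e_i(s):=U_i(s)-h(s,Y_i(s)),\qquad I(s):=\sum_{i\le m}\bE[e_i(s)^2].
\]

\begin{lem}\label{lem:entropy}
$\displaystyle\inf_{s\in[t/4,\,3t/4]}I(s)\prec\Delta^2t^{-3/2}$.
\end{lem}

\begin{proof}
For a probability density $p$ on $\bR^m$ let
\[
\cH_s(p):=\int\big(\log(m!\,p)+\Psi_s\big)\,p\,dy+2\sigma_s,\qquad\Psi_s(y):=-2V(y)-\sum_i\log u(s,y_i),
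\]
and put $H(s):=\cH_s(p_s)$. This is finite, since $p_s$ is bounded and has finite second moment. Fix $\epsilon>0$ and let $K:=t^\epsilon\Delta^2/\sqrt t\ge t^\epsilon$. We claim that for large $t$, on $[t/4,t]$ the function $H$ is absolutely continuous, and
\begin{equation}\label{eq:three-H}
\dot H\le-\tfrac12I+K/t,\qquad H\ge-K,\qquad H\le CK+\sqrt{tKI}\,.
\end{equation}

\emph{The derivative.} By the entropy dissipation identity, $\int(\log p_s-2V)p_s\,dy$ decreases at rate $\frac12\bE|U(s)|^2$. (This is Girsanov's formula for the reversed process of Lemma \ref{lem:score}, cf.\ \cite{Fo}.) Next, $\partial_s\log u=\frac12(h'+h^2)$, and integration by parts gives $\bE[U_ih]=-\bE[h'+2b_ih]$, with $h$ and $h'$ evaluated at $(s,Y_i(s))$. By It\^o's formula,
\[
\frac d{ds}\bE\log u(s,Y_i(s))=\bE\big[h'+\tfrac12h^2+b_ih\big]=\bE\big[\tfrac12h^2-U_ih-b_ih\big].
\]
Summing over $i$ and using $2\dot\sigma_s=-h(s,\sigma_s)$, we get
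\[
\dot H=-\tfrac12I+\bE\big[h(s,X_1)-h(s,\sigma_s)-\vartheta h(s,X_m)\big].
\]
As $h'(s,\sigma_s)=0$, Lemma \ref{lem:rigid} shows that the last expectation is $O_\prec(\Delta^2t^{-3/2})$.

\emph{The lower bound.} Let $\phi_1$ and $\phi_m$ be normal densities of variance $t$, centered at $\sigma_s$ and $q_m(s)$. With $N:=Q(s,y_m)-Q(s,y_1)$, the function
\[
\phi_1(y_1)\,\phi_m(y_m)\,e^{-N}\prod_{1<i<m}u(s,y_i)
\]
has integral at most one over $\{y_1<\cdots<y_m\}$, because $N^{m-2}/(m-2)!\le e^N$. The relative entropy of the law of $X(s)$ with respect to it is thus non-negative, which gives
\[
H(s)\ge-C\log t+\bE\big[Q(s,X_1)-2(X_1-\sigma_s)\big]+\bE\big[\lambda X_m-Q(s,X_m)\big].
\]
Since $u(s,\sigma_s)=2$, the first bracket is $O((X_1-\sigma_s)^2/\sqrt t)=O_\prec(\Delta^2/\sqrt t)$. The second expectation is negligible.

\emph{The upper bound.} Let $\bar p$ be the density of $m$ independent points, each of density $u(s,\cdot)/m$ on $[\sigma_s,q_m(s)]$. By Stirling's formula,
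\[
\cH_s(\bar p)\le\log(m!/m^m)+\lambda q_m(s)\le C\log t .
\]
The $j$-th smallest of these points has mean square distance $O(m)$ from $q_j(s)$. Matching by rank and using Lemma \ref{lem:rigid}, the quadratic Wasserstein distance $\cW$ between $p_s$ and $\bar p$ satisfies $\cW^2\prec m\Delta^2$, so $\cW^2\le tK$.

We now use the argument behind the HWI inequality of \cite{OV}. Let $T$ be the optimal transport map from $p_s$ to $\bar p$. As $p_s$ has finite Fisher information, displacement convexity of the entropy (see \cite[Sec.~10.4]{AGS}) gives
\[
\int\bar p\log\bar p\ge\int p_s\log p_s+\int\nabla p_s\cdot(T(y)-y)\,dy .
\]
By concavity of $V$ and \eqref{eq:burgers}, for almost every $y$,
\[
\Psi_s(T(y))\ge\Psi_s(y)+\nabla\Psi_s(y)\cdot(T(y)-y)-Ct^{-1}|T(y)-y|^2 .
\]
Since $(\nabla\log p_s+\nabla\Psi_s)(Y(s))=e(s)$, these combine to
\[
H(s)\le\cH_s(\bar p)+\cW\sqrt{I(s)}+C\cW^2/t .
\]
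This completes the proof of \eqref{eq:three-H}.

Suppose now that $I\ge\Lambda K/t$ throughout $[t/4,3t/4]$, for some $\Lambda\ge4$. On that interval $G:=H+2K$ is positive, with $\dot G\le-I/4$ and $G^2\le C_1tKI$, for a constant $C_1$ independent of $\Lambda$. So $1/G$ has derivative at least $1/(4C_1tK)$, whence $G(t/2)\le16C_1K$. But then
\[
\Lambda K/4\le\int_{t/2}^{3t/4}I(s)\,ds\le4G(t/2)\le64C_1K .
\]
Thus $\Lambda\le256C_1$. As $\epsilon$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
By Lemma \ref{lem:reduce} it suffices to prove \eqref{eq:local} for $Y$. Apply It\^o's formula to $h(s,Y_i(s))$ in reversed time, using Lemma \ref{lem:score} and the equation in \eqref{eq:burgers}. Since $U_i$ is a reverse martingale, so is
\[
e_i(s)+\int_s^th'(r,Y_i(r))\,\big(e_i(r)+b_i(Y(r))\big)\,dr .
\]
With the integrating factor $D_i(s):=\exp\int_s^th'(r,Y_i(r))\,dr$, the same is then true of
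\[
D_i(s)e_i(s)+\int_s^tD_i(r)\,h'(r,Y_i(r))\,b_i(Y(r))\,dr .
\]
On $[t/4,t]$ we have $D_i\le C$. Hence, for $s\in[t/4,3t/4]$,
\begin{equation}\label{eq:transport}
|e_i(t)|\le C\,\bE\big[\,|e_i(s)|+R_i\,\big|\,\cG_t\big],\qquad R_i:=\int_{t/4}^t\big|h'(r,Y_i(r))\,b_i(Y(r))\big|\,dr .
\end{equation}
By \eqref{eq:burgers}, \eqref{eq:boundary} and Lemma \ref{lem:rigid}, $h'(r,X_1(r))\prec\Delta t^{-3/2}$ uniformly over $r\in[t/4,t]$, while \wop\ $h'(r,X_m(r))$ is negligible. Lemma \ref{lem:reduce} thus gives $\max_iR_i\prec\Delta/t$.

Square \eqref{eq:transport}, multiply by the $\cG_t$-measurable indicator of $\{\rk_t(i)\le k\}$, and sum over $i$. By Jensen's inequality,
\[
\sum_{j\le k}\bE[e_{\iota_j}(t)^2]\le C\sum_{i\le m}\bE\big[e_i(s)^2\,\bP(\rk_t(i)\le k\,|\,\cF_s)\big]+O_\prec(k\Delta^2/t^2).
\]
For $n=\lceil\sqrt t\rceil$, Lemma \ref{lem:rigid} and $\Delta\le t^{1/2-\varepsilon}$ show that $X_n(s)-X_1(s)\le C\sqrt t$ \wop. As $q>1$ is arbitrary in \eqref{eq:rank2}, the conditional probabilities above are $O_\prec(k/\sqrt t)$, uniformly in $i$ and $s$. Choosing $s$ by Lemma \ref{lem:entropy}, we obtain
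\[
\sum_{j\le k}\bE[e_{\iota_j}(t)^2]\prec k\Delta^2/t^2 .
\]
Finally, by \eqref{eq:burgers}, \eqref{eq:lagrange} and Lemma \ref{lem:rigid},
\[
\lambda_j(t)-\lambda_{j-1}(t)=h(t,q_j(t))+O(1/t)=h(t,X_j(t))+O_\prec(\Delta/t).
\]
The right side of \eqref{eq:tv-U} for the rates $\lambda_j(t)$ is therefore $O_\prec(k^3\Delta^2/t^2)$, which is \eqref{eq:local}.
\end{proof}

\section{Comparing product laws: Case (iii) and Corollaries \ref{cor:profile} and \ref{cor:poisson}}\label{sec:cor}

\begin{proof}[Proof of Theorem \ref{thm:main}, case {\rm(iii)}]
We may take $\alpha\in(\frac12,1)$. Then \eqref{eq:disc} holds with $\Delta=Ct^{\alpha/2}$, and for small $\varepsilon$ the right side of \eqref{eq:local} is $o(k^{3/2}/\sqrt t)$. By \eqref{eq:boundary} and \eqref{eq:lagrange}, $\lambda_j(t)=2+ja_t+O(j^2/t)$. Inequality \eqref{eq:poincare} applies to any density $g$ of finite Fisher information, and shows that $\bigotimes_{j\le k}\Exp(\lambda_j(t))$ is within $Ck^{5/2}/t$ of $\pi_{a_t}^k$. For $k\le|a_t|^{-3/4}$ this too is $o(k^{3/2}/\sqrt t)$.
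\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:profile}]
Let $\delta_j:=ja/2$ and $v:=\sum_{j\le k}\delta_j^2$. Under $\pi_0^k$, the density of $\pi_a^k$ is distributed as
\[
\Lambda:=\prod_{j\le k}(1+\delta_j)e^{-\delta_jE_j},
\]
and $\|\pi_a^k-\pi_0^k\|=\frac12\bE|\Lambda-1|=\bE(1-\Lambda)_+$. The factors are independent, of mean one, and equal to $1+\delta_j(1-E_j)+O(\delta_j^2)$ in $L^2$. So if $v\to0$, then $\Lambda-1=\sum_j\delta_j(1-E_j)+O(v)$ in $L^2$, and
\begin{equation}\label{eq:small-v}
\|\pi_a^k-\pi_0^k\|\sim\frac{|a|}4\,\bE\Big|\sum_{j\le k}j(E_j-1)\Big|\asymp|a|k^{3/2} .
\end{equation}
If also $k\to\infty$, then by the central limit theorem this is asymptotic to $\sqrt{v/(2\pi)}\sim2\Phi(\sqrt v/2)-1$. If $k\to\infty$ and $v\to v_\infty\in(0,\infty)$, then $\log\Lambda$ converges in law to $\mathcal N(-v_\infty/2,v_\infty)$, and the distance tends to $2\Phi(\sqrt{v_\infty}/2)-1$.

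Now take $a=a_t$, noting that $v\sim a_t^2k^3/12$ as $k\to\infty$. Together with \eqref{eq:main}, the above proves \eqref{eq:fixed}, and also \eqref{eq:growing} along any sequence of times on which $v$ is bounded. Since $d_k(t)$ is non-decreasing in $k$, it follows that $d_k(t)\to1$ when $v\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:poisson}]
By Bernstein's inequality and a union bound, \eqref{eq:disc} holds \wop\ for $\Delta=t^{1/4}\log t$. By the law of the iterated logarithm, it also holds almost surely for all large $t$. Theorem \ref{thm:local} then bounds the left side of \eqref{eq:local} by $k^{3/2}t^{-3/4+o(1)}$, given the initial configuration, and by convexity the same bound holds for the averaged law. Part (a) follows as in the two preceding proofs. When $\lambda=2$ we have $\lambda_j(t)\equiv2$, so this also gives the upper bound in (b).

For the lower bound, let $m:=\lceil\sqrt t\log^2t\rceil$ and $a:=m^{-3/2}$. Let $\mu$ be the product law that agrees with $\pi_a$ on the first $m$ spacings and with $\pi_0$ on the others. With $\delta_j=ja/2$,
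\[
\int\Big(\frac{d\mu}{d\pi_0}\Big)^2d\pi_0=\prod_{j\le m}\Big(1+\frac{\delta_j^2}{1+2\delta_j}\Big)\le2 .
\]
Under both $\mu$ and $\pi_a$ we have $\bE x_i\ge C^{-1}m(1+\log(i/m))$ for $i>m$. As all rates are at least $2$, Chernoff's bound gives $\bP(x_i\le\frac12\bE x_i)\le e^{-\bE x_i/8}$. So, under both laws, the last set of conditions in Lemma \ref{lem:trunc} holds \wop. Both laws give the same initial distribution to \Atl$_m$, and $\pi_a$ is invariant \cite{ST}. Hence, starting at $\mu$, the averaged law of the first $k$ spacings at time $t$ is at negligible distance from $\pi_a^k$. By convexity and the Cauchy--Schwarz inequality, up to a negligible error,
\[
\|\pi_a^k-\pi_0^k\|\le\int d_k(t)\,d\mu\le\Big(2\int d_k(t)^2\,d\pi_0\Big)^{1/2} .
\]
For $k\le\sqrt t$ we have $ak^{3/2}\to0$, so by \eqref{eq:small-v} the left side is of order $k^{3/2}t^{-3/4}(\log t)^{-3}$.
\end{proof}

\end{document}
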